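\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}[1]{\cK^{\langle #1\rangle}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lifshitz singularity on nested fractals]{A short proof of the Lifshitz singularity for subordinate Brownian motions in Poisson environment on nested fractals}
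\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Balsam, Kaleta, Olszewski and Pietruska-Pa{\l}uba on the Lifshitz tail of the integrated density of states (IDS) of
\[
H^\omega=\phi(-\cL)+V^\omega,
\]
where $\cL$ is the Laplacian on an unbounded nested fractal, $\phi$ is a Bernstein function and $V^\omega$ is a Poissonian potential of finite range. By the min-max principle, the number of low eigenvalues lies between the number of complexes that contain no Poisson point and the number of complexes that are more than half empty. The argument uses the self-similarity of the Dirichlet form, the Poincar\'e inequality on one complex and the concavity of $\phi$. It does not need the Good Labeling Property, and the constants it gives are uniform over all intensities.

\bigskip
\noindent
2020 {\it MS Classification}: Primary 82B44, 28A80, 60K37; Secondary 47D08, 31C25.
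\end{abstract}

\maketitle

\section{Introduction}

Let $\K{\infty}$ be a planar unbounded simple nested fractal with Hausdorff dimension $d$, walk dimension $d_w$, normalized Hausdorff measure $\fm$ and Laplacian $\cL$. For a Bernstein function $\phi$ with $\phi(0+)=0$, the operator $-\phi(-\cL)$ generates a subordinate Brownian motion $X$ on $\K{\infty}$. We place $X$ in the random potential
\begin{equation}\label{eq:V}
V^\omega(x)=\sum_i W(x,y_i(\omega)),
\end{equation}
where $\{y_i(\omega)\}$ is a Poisson point process with intensity $\nu\fm$, $\nu>0$, and $W\ge0$ is a fixed profile. The corresponding Schr\"odinger operator is
\[
H^\omega=\phi(-\cL)+V^\omega\quad\text{in}\quad L^2(\K{\infty},\fm).
\]
Restrict $H^\omega$, with Dirichlet conditions, to the bounded fractals $\K{R}\nearrow\K{\infty}$, and let $\Lambda_R^\omega$ be the eigenvalue counting measure divided by $\fm(\K{R})$. The \emph{integrated density of states} (IDS) is the vague limit $\Lambda$ of these measures as $R\to\infty$. We write $\Lambda(\lambda)=\Lambda([0,\lambda])$.

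Our assumptions \textbf{(B)} and \textbf{(W)} are stated in Section~\ref{sec:prel}. In short, $\phi(s)$ is comparable to $s^{\alpha/d_w}$ for small $s$, and $W$ has finite range and is bounded below near the diagonal.

\begin{theorem}\label{th:main}
Assume \textup{\textbf{(B)}} and \textup{\textbf{(W)}}. There are constants $C_1,C_2>0$, depending only on the fractal and on $\phi$, with the following property. For every $\nu>0$, almost surely, every vague limit point $\Lambda$ of $(\Lambda_R^\omega)_{R\ge0}$ satisfies
\[
-C_1\nu\le\liminf_{\lambda\searrow0}\lambda^{\frac d\alpha}\log\Lambda(\lambda)
\le\limsup_{\lambda\searrow0}\lambda^{\frac d\alpha}\log\Lambda(\lambda)\le-C_2\nu .
\]
In particular, these bounds hold for the IDS whenever it exists.
\end{theorem}

This contains the main result of Balsam, Kaleta, Olszewski and Pietruska-Pa{\l}uba \cite[Theorem~1.1]{BKOP}. They obtain the same bounds for $\nu\ge\nu_0$, with constants depending on $\nu_0>0$, assuming also the Good Labeling Property (GLP) of the fractal and further conditions on $\phi$ and $W$. Under those hypotheses the measures $\Lambda_R^\omega$ converge almost surely to a nonrandom limit \cite[Section~2.6]{BKOP}. We neither reprove nor use this convergence, and no result of \cite{BKOP} enters our proof.

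Lifshitz tails on fractals were first established by Pietruska-Pa{\l}uba \cite{PP}, for the Brownian motion among Poisson obstacles on the Sierpi\'nski gasket, and by Shima \cite{Sh}, for the Laplacian on nested fractals. Kaleta and Pietruska-Pa{\l}uba \cite{KP} treated a class of subordinate processes on the gasket, which did not include the relativistic ones. Those are covered in \cite{BKOP}, by the method developed for alloy-type potentials in \cite{BKOP2}. That proof dominates the Laplace transform of $\Lambda$ by traces for reflected processes in a periodized potential, which is where the GLP is needed. It then applies Temple's inequality, a binomial large deviation estimate, an eigenvalue comparison for subordinate processes and an exponential Tauberian theorem.

The classical route to Lifshitz tails, due to Kirsch and Martinelli \cite{KM} and Simon \cite{Sim}, combines Dirichlet--Neumann bracketing with the inequality of Thirring or Temple. Shou, Wang and Zhang \cite{SWZ1,SWZ2} used bracketing on the gasket graph and on Ahlfors regular graphs. Gebert and Rojas-Molina \cite{GRM} carried bracketing and Temple's inequality over to the fractional Laplacian on $\Z^d$ by operator monotonicity.

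Our proof works directly with the quadratic form of $H^\omega$ and introduces no auxiliary boundary conditions. The function $\phi$ is handled by the scalar inequality \eqref{eq:phi}. Its left half shows that a function of small energy is close to its averages over large complexes. Such a function must also be small where the potential is present, so it is essentially determined by its averages over the few complexes that are more than half empty. This bounds the number of low eigenvalues from above. The right half of \eqref{eq:phi} shows that each empty complex contributes a low eigenvalue. The only probability involved is a union bound and the law of large numbers.

Several of these ideas have been used before. Recording only which small complexes contain a Poisson point is the reduction made in \cite{BKOP}, and the use of empty regions for the lower bound is classical. Counting eigenvalues by imposing one mean-zero condition on each bad cube goes back to Fefferman and Phong \cite{Fef}; see also David, Filoche and Mayboroda \cite{DFM}. Lemma~\ref{lem:spread} is a simple low-energy uncertainty principle, of the kind that Lenz and Stollmann \cite{LS} derive from Poincar\'e inequalities. Lemma~\ref{lem:poincare} is in the spirit of the stability of functional inequalities under subordination, studied by Schilling and Wang \cite{SW} and by Gentil and Maheux \cite{GM}. What we add is the observation that these tools suffice for the non-local problem.

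Section~\ref{sec:prel} fixes the setting and lists the standard facts that we use. The upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bound and the proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prel}

All functions are real-valued, and $\|\cdot\|$ is the norm of $L^2=L^2(\K{\infty},\fm)$.

\subsection{Unbounded simple nested fractals}
Let $\K{0}$ be a nested fractal in the sense of Lindstr\o m \cite{Lin}, generated by similitudes $\Psi_1,\dots,\Psi_N$ of ratio $1/L$, and let $\cV_0$ be its finite set of essential fixed points. Put
\[
\K{R}=\Psi_1^{-R}(\K{0}),\qquad \K{\infty}=\bigcup_{R\ge0}\K{R}.
\]
We have $N=L^d$, and $\fm$ is normalized by $\fm(\K{0})=1$. For $M\in\Z$, an \emph{$M$-complex} is a set of the form
\[
\Delta=\Psi_\Delta(\K{0}),\qquad \Psi_\Delta=\Psi_1^{-R}\circ\Psi_{i_1}\circ\dots\circ\Psi_{i_{R-M}},\quad R\ge M .
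\]
The points of $\Psi_\Delta(\cV_0)$ are its \emph{vertices}, and $\cT_M$ is the family of all $M$-complexes. The $M$-complexes cover $\K{\infty}$, each has measure $N^M$, and two distinct ones can meet only at common vertices. If $\ell\le M$, then every $M$-complex is the union of $N^{M-\ell}$ complexes from $\cT_\ell$, and every $\ell$-complex lies in an $M$-complex.

\subsection{The Laplacian and its Bernstein functions}
Let $(\cE_0,\cF_0)$ be the Dirichlet form of the Brownian motion on $\K{0}$, and let $(\cE,\cF)$ be the form of $-\cL$ on $L^2$. The space $\cF_0$ consists of continuous functions and is dense in $L^2(\K{0},\fm)$. We need two facts from the construction of these forms; see \cite{Fuk} and \cite[Chapter~3]{Kig}.

\smallskip\noindent
\emph{Self-similarity.} For each $M\in\Z$,
\begin{equation}\label{eq:self}
\cE(f)=L^{-Md_w}N^M\sum_{\Delta\in\cT_M}\cE_0(f\circ\Psi_\Delta),
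\end{equation}
and $\cF$ consists of the square integrable functions $f$ for which all $f\circ\Psi_\Delta$ belong to $\cF_0$ and the sum is finite.

\smallskip\noindent
\emph{Poincar\'e inequality on $\K{0}$.} There is $c_P\ge1$ such that
\begin{equation}\label{eq:P}
\int_{\K{0}}\Big(u-\int_{\K{0}}u\,\dd\fm\Big)^2\dd\fm\le c_P\,\cE_0(u),\qquad u\in\cF_0 .
\end{equation}

\smallskip
Our assumption on the kinetic term is the following.

\begin{itemize}
\item[\textbf{(B)}] (\textbf{Bernstein function}) $\phi$ is an unbounded Bernstein function, and there are $\alpha\in(0,d_w]$ and $c_1,c_2,s_0>0$ such that
\[
c_1s^{\alpha/d_w}\le\phi(s)\le c_2s^{\alpha/d_w},\qquad 0\le s\le s_0 .
\]
\end{itemize}
Since $\phi$ is nondecreasing and concave with $\phi(0)=0$, the ratio $\phi(s)/s$ is nonincreasing. Considering $s\le r$ and $s\ge r$ separately, we get
\begin{equation}\label{eq:phi}
\min\Big(1,\frac sr\Big)\le\frac{\phi(s)}{\phi(r)}\le1+\frac sr,\qquad s\ge0,\ r>0 .
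\end{equation}
If $\sigma_f$ is the spectral measure of $-\cL$ associated with $f\in L^2$, then the forms of $-\cL$ and $\phi(-\cL)$ are
\[
\cE(f)=\int_{[0,\infty)} s\,\sigma_f(\dd s),\qquad \cQ(f)=\int_{[0,\infty)}\phi(s)\,\sigma_f(\dd s).
\]
The energy scale attached to $M$-complexes is
\[
\eps_M:=\phi(L^{-Md_w}).
\]

\subsection{Poisson potentials}
We assume the following about the Borel function $W\colon\K{\infty}\times\K{\infty}\to[0,\infty)$ in \eqref{eq:V}.

\begin{itemize}
\item[\textbf{(W)}] (\textbf{Single-site potential}) Each $W(\cdot,y)$ is locally integrable, and there are $A_0>0$ and $m_0,M_0\in\Z$ such that
\begin{itemize}
\item[a)] $W(x,y)\ge A_0$ if some $m_0$-complex contains both $x$ and $y$;
\item[b)] $W(x,y)=0$ if no $M_0$-complex contains both $x$ and $y$.
\end{itemize}
\end{itemize}
Conditions a) and b) are assumption (W2) of \cite{BKOP}, and local integrability follows from the local Kato condition in their (W1). Our \textbf{(B)} is also implied by theirs.

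Almost surely, each complex contains finitely many Poisson points and no Poisson point is a vertex. In particular, $V^\omega$ is locally integrable. Call a complex \emph{empty} if it contains no Poisson point, and \emph{occupied} otherwise. Then
\begin{align}
V^\omega&\ge A_0\quad\text{on every occupied $m_0$-complex},\label{eq:occ}\\
V^\omega&=0\quad\text{a.e.\ on every empty $M$-complex, if $M\ge M_0$}.\label{eq:emp}
\end{align}
The first statement is immediate from a). For the second, let $x\in\Delta\in\cT_M$ not be a vertex of $\Delta$. Then $\Delta$ is the only $M$-complex containing $x$, so it includes every $M_0$-complex containing $x$. By b), $W(x,y)=0$ for $y\notin\Delta$.

\subsection{Finite volume spectral measures}
Let $H_R^\omega$ be the self-adjoint operator in $L^2(\K{R},\fm)$ given by the closed form
\[
\cQ^\omega(f)=\cQ(f)+\int V^\omega f^2\,\dd\fm,\qquad
\cD_R^\omega=\big\{f\in L^2:\ \cQ^\omega(f)<\infty,\ f=0\text{ a.e.\ outside }\K{R}\big\}.
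\]
By the standard description of killed processes through their forms \cite[Chapters~4 and~6]{FOT}, $\mathrm e^{-tH_R^\omega}$ is the Feynman--Kac semigroup of $X$ killed on leaving $\K{R}$. Thus $H_R^\omega$ is the Dirichlet operator of \cite{BKOP}. Its normalized counting measure is
\[
\Lambda_R^\omega(I)=N^{-R}\dim\operatorname{Ran}\1_I(H_R^\omega),\qquad I\subset[0,\infty).
\]
The min-max principle gives two implications:
\begin{align}
\cQ^\omega\ge\lambda\|\cdot\|^2\text{ on a subspace of $\cD_R^\omega$ of codimension $\le n$}
&\ \Longrightarrow\ \Lambda_R^\omega([0,\lambda))\le nN^{-R},\label{eq:mm1}\\
\cQ^\omega\le\lambda\|\cdot\|^2\text{ on a subspace of $\cD_R^\omega$ of dimension $n$}
&\ \Longrightarrow\ \Lambda_R^\omega([0,\lambda])\ge nN^{-R}.\label{eq:mm2}
\end{align}
From now on, $\Lambda$ is an arbitrary vague limit point of $(\Lambda_R^\omega)$. Since $[0,\lambda)$ is open in $[0,\infty)$ and $[0,\lambda]$ is compact,
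\begin{equation}\label{eq:vague}
\Lambda([0,\lambda))\le\limsup_{R\to\infty}\Lambda_R^\omega([0,\lambda)),\qquad
\Lambda([0,\lambda])\ge\liminf_{R\to\infty}\Lambda_R^\omega([0,\lambda]).
\end{equation}
Finally, suppose that the $M$-complexes have some property independently of each other, each with probability $p$. The increasing sets $\K{R}$ consist of $N^{R-M}$ such complexes, so the strong law of large numbers gives, almost surely,
\begin{equation}\label{eq:lln}
\lim_{R\to\infty}N^{-R}\,\#\{\Delta\in\cT_M:\ \Delta\subset\K{R},\ \Delta\text{ has the property}\}=pN^{-M}.
\end{equation}

\section{Upper bound for the IDS}\label{sec:upper}

\begin{theorem}\label{th:upper}
Assume \textup{\textbf{(B)}} and \textup{\textbf{(W)}}. There is $a>0$, depending only on the fractal, such that for every $\nu>0$ and some nonrandom $M_1$, almost surely,
\[
\Lambda(a\eps_M)\le\exp\big(-\tfrac14\nu N^M\big),\qquad M\ge M_1 .
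\]
\end{theorem}

We divide the proof into three steps.

\subsection*{STEP 1. Averaging over complexes}
Let $\Pi_M$ be the orthogonal projection in $L^2$ that replaces a function, on each $M$-complex, by its average over that complex. Put $c_0=2c_P$.

\begin{lemma}\label{lem:poincare}
For all $M\in\Z$ and $f\in L^2$,
\[
\|f-\Pi_Mf\|^2\le\frac{c_0}{\eps_M}\,\cQ(f).
\]
\end{lemma}

\begin{proof}
Let $r=L^{-Md_w}$. For $g\in\cF$, apply \eqref{eq:P} to each $g\circ\Psi_\Delta$, multiply by $N^M$ and sum over $\Delta\in\cT_M$. By \eqref{eq:self}, this gives $\|g-\Pi_Mg\|^2\le c_P\,\cE(g)/r$. Take $g=\1_{[0,r]}(-\cL)f$, which belongs to $\cF$. As $I-\Pi_M$ is a contraction and $c_P\ge1$,
\[
\|f-\Pi_Mf\|^2\le2c_P\frac{\cE(g)}r+2\|f-g\|^2\le c_0\int_{[0,\infty)}\min\Big(1,\frac sr\Big)\sigma_f(\dd s).
\]
By \eqref{eq:phi}, the last integral is at most $\cQ(f)/\phi(r)$.
\end{proof}

\begin{lemma}\label{lem:spread}
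Let $G$ be a Borel set and $\theta\in(0,1]$. Let $U$ be a union of $M$-complexes $\Delta$, each satisfying $\fm(G\cap\Delta)\ge\theta\,\fm(\Delta)$. Then
\[
\sqrt\theta\,\|f\1_U\|\le\|f\1_G\|+2\|f-\Pi_Mf\|,\qquad f\in L^2 .
\]
\end{lemma}

\begin{proof}
The function $h=\Pi_Mf$ is a.e.\ constant on each $M$-complex, so $\sqrt\theta\,\|h\1_U\|\le\|h\1_G\|$. Replacing $h$ by $f$ changes each side by at most $\|f-h\|$.
\end{proof}

\subsection*{STEP 2. Counting the low eigenvalues}
Given $\nu>0$, fix $\ell\ge m_0$ with
\begin{equation}\label{eq:ell}
\nu N^\ell\ge4,
\end{equation}
and let $G$ be the union of the occupied $\ell$-complexes. Each of them contains an occupied $m_0$-complex. By \eqref{eq:occ}, the set $\{V^\omega\ge A_0\}$ therefore fills at least a fraction $N^{m_0-\ell}$ of each. Since $A_0\|f\1_{\{V^\omega\ge A_0\}}\|^2\le\cQ^\omega(f)$, Lemmas \ref{lem:spread} and \ref{lem:poincare} at level $\ell$ give
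\begin{equation}\label{eq:G}
\|f\1_G\|^2\le B\,\cQ^\omega(f),\qquad
B:=N^{\ell-m_0}\Big(A_0^{-1/2}+2\sqrt{c_0/\eps_\ell}\Big)^2 .
\end{equation}
The constant $B$ is nonrandom, and $\eps_M\to0$ as $M\to\infty$. We can thus choose $M_1\ge\max(\ell,0)$ such that $B\le c_0/\eps_M$ for all $M\ge M_1$.

Let $R\ge M\ge M_1$. Call an $M$-complex \emph{sparse} if more than half of its $\ell$-complexes are empty. Let $U$ be the union of the $M$-complexes that are not sparse; $G$ fills at least half of each of them.

Suppose that $f\in\cD_R^\omega$ has integral zero over every sparse $M$-complex in $\K{R}$, and put $q=c_0\cQ^\omega(f)/\eps_M$. By Lemma~\ref{lem:poincare} and \eqref{eq:G},
\[
\|f-\Pi_Mf\|^2\le q\qquad\text{and}\qquad\|f\1_G\|^2\le q .
\]
As $f$ vanishes outside $\K{R}$, we have $\Pi_Mf=0$ a.e.\ outside $U$, and so $\|f\1_{U^c}\|^2\le q$. Lemma~\ref{lem:spread} with $\theta=1/2$ gives $\|f\1_U\|^2\le2(3\sqrt q)^2=18q$. Adding the two bounds, we find
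\[
\|f\|^2\le\frac{19c_0}{\eps_M}\,\cQ^\omega(f).
\]
We have imposed one linear condition for each sparse complex. Hence, by \eqref{eq:mm1},
\begin{equation}\label{eq:count}
\Lambda_R^\omega\Big(\Big[0,\frac{\eps_M}{19c_0}\Big)\Big)\le N^{-R}\,\#\{\Delta\in\cT_M:\ \Delta\subset\K{R},\ \Delta\text{ is sparse}\}.
\end{equation}

\subsection*{STEP 3. Probability of a sparse complex}
An $M$-complex consists of $n=N^{M-\ell}$ complexes from $\cT_\ell$, and $n\le\nu N^M/4$ by \eqref{eq:ell}. If it is sparse, then one of at most $2^n$ unions of these, each of measure greater than $N^M/2$, contains no Poisson point. The $M$-complexes are therefore sparse, independently of each other, with a common probability
\[
p\le2^n\exp\big(-\tfrac12\nu N^M\big)\le\exp\big(-\tfrac14\nu N^M\big).
\]
Let $R\to\infty$ in \eqref{eq:count}. By \eqref{eq:vague} and \eqref{eq:lln}, with $a=1/(20c_0)$, we have almost surely $\Lambda(a\eps_M)\le pN^{-M}\le p$ for every $M\ge M_1$. This proves Theorem~\ref{th:upper}.\qed

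\begin{remark}
Lemma~\ref{lem:poincare} and \eqref{eq:mm1} also give $\Lambda_R^\omega([0,\eps_M/c_0))\le N^{-M}$ for all $M\le R$. Since $\phi$ is unbounded, $\eps_M\to\infty$ as $M\to-\infty$. So each $H_R^\omega$ has discrete spectrum, and vague limit points always exist, with or without the GLP.
\end{remark}

\section{Lower bound and final estimates of the IDS}\label{sec:lower}

\begin{theorem}\label{th:lower}
Assume \textup{\textbf{(B)}} and \textup{\textbf{(W)}}. There is $b>0$, depending only on the fractal, such that for every $\nu>0$, almost surely,
\[
\Lambda(b\eps_M)\ge N^{-M}\exp(-\nu N^M),\qquad M\ge M_0 .
\]
\end{theorem}

\begin{proof}
The space $\cF_0$ is infinite-dimensional and $\cV_0$ is finite. We can therefore fix $u\in\cF_0$ with $u=0$ on $\cV_0$ and $\int_{\K{0}}u^2\,\dd\fm=1$. Put $b=1+\cE_0(u)$. For $\Delta\in\cT_M$, let $u_\Delta$ equal $u\circ\Psi_\Delta^{-1}$ on $\Delta$ and $0$ elsewhere. It vanishes at the vertices of $\Delta$, hence on all other $M$-complexes.

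Let $R\ge M\ge M_0$, and let $f=\sum_\Delta t_\Delta u_\Delta$, with real coefficients, where the sum runs over the empty $M$-complexes in $\K{R}$. By \eqref{eq:self}, $f\in\cF$ and
\[
\|f\|^2=N^M\sum_\Delta t_\Delta^2,\qquad \cE(f)=L^{-Md_w}\cE_0(u)\,\|f\|^2 .
\]
By \eqref{eq:emp}, $V^\omega f^2=0$ a.e. The right half of \eqref{eq:phi}, with $r=L^{-Md_w}$, now gives
\[
\cQ^\omega(f)=\cQ(f)\le\eps_M\big(\|f\|^2+L^{Md_w}\cE(f)\big)=b\eps_M\|f\|^2 .
\]
In particular, $f\in\cD_R^\omega$. The functions $u_\Delta$ are linearly independent, so by \eqref{eq:mm2},
\[
\Lambda_R^\omega([0,b\eps_M])\ge N^{-R}\,\#\{\Delta\in\cT_M:\ \Delta\subset\K{R},\ \Delta\text{ is empty}\}.
\]
The $M$-complexes are empty independently, each with probability $\exp(-\nu N^M)$. The claim follows from \eqref{eq:vague} and \eqref{eq:lln}.
\end{proof}

It remains to choose $M$ in terms of $\lambda$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
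By \textbf{(B)}, $c_1L^{-M\alpha}\le\eps_M\le c_2L^{-M\alpha}$ for large $M$. Recall that $N^M=(L^{M\alpha})^{d/\alpha}$, and put
\[
C_1=N(bc_2)^{d/\alpha},\qquad C_2=\frac{(ac_1)^{d/\alpha}}{4N}.
\]
Both choices of $M$ below tend to infinity as $\lambda\searrow0$, so Theorems \ref{th:upper} and \ref{th:lower} apply for small $\lambda$.

First, let $M$ be the largest integer with $\lambda\le ac_1L^{-M\alpha}$. Then $\lambda\le a\eps_M$ and $N^M\ge4C_2\lambda^{-d/\alpha}$. Theorem~\ref{th:upper} gives
\[
\log\Lambda(\lambda)\le-C_2\nu\lambda^{-d/\alpha}.
\]
Next, let $M$ be the smallest integer with $bc_2L^{-M\alpha}\le\lambda$. Then $b\eps_M\le\lambda$ and $N^M\le C_1\lambda^{-d/\alpha}$. Theorem~\ref{th:lower} gives
\[
\log\Lambda(\lambda)\ge-C_1\nu\lambda^{-d/\alpha}-\log\big(C_1\lambda^{-d/\alpha}\big).
\]
Multiplying both inequalities by $\lambda^{d/\alpha}$ and letting $\lambda\searrow0$ completes the proof.
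\end{proof}

\end{document}
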